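\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dual}[2]{\langle\,#1,\,#2\,\rangle}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\Nrm}[2]{\bigl\|#1\bigr\|_{#2}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{$L_p$-Theory of Type $1,1$-Operators by Dominated Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35S05, 47G30}
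\keywords{Pseudo-differential operators of type $1,1$, vanishing frequency
modulation, self-adjoint subclass, twisted diagonal condition, Besov and
Lizorkin--Triebel spaces}

\begin{document}

\begin{abstract}
A short proof is given of Johnsen's continuity theorems for type
$1,1$-operators defined by vanishing frequency modulation. One kernel
estimate yields a majorant which shows both that the defining limit exists
and that it lies in the right Besov or Lizorkin--Triebel space. General
symbols, the twisted diagonal condition and the self-adjoint subclass are
treated together, without a paradifferential decomposition. For the
self-adjoint subclass, the argument also removes the loss of smoothness in
Johnsen's result for $0<p\le1$.
\end{abstract}

\maketitle

\section{Introduction}

Operators of type $1,1$ and order $0$ can be unbounded on $L_2$, as Ching
\cite{Chi72} discovered. Their continuity in spaces of positive smoothness
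goes back to Stein (see \cite[Ch.~VII]{Ste93}) and Meyer \cite{Mey81}, while
Bourdaud \cite{Bou88} and H\"ormander \cite{H88,H89} found conditions that
allow arbitrary smoothness. Lizorkin--Triebel spaces were treated by Runst
\cite{Run85}, Torres \cite{Tor90}, Johnsen \cite{J05} and later Park
\cite{Park20}.

A definition that refers to no particular function space was introduced by
Johnsen \cite{J08}: one sets $a(x,D)u=\lim_m A_mu$, where $A_m$ is obtained by
cutting off the high frequencies of the symbol and of $u$. The $L_p$-theory
for this definition was established in \cite{J13}. Its main result is that,
for a symbol of order $d$, the limit exists and satisfies
\begin{equation}
  \nrm{a(x,D)u}{s}\le c\nrm{u}{s+d}
  \label{main-ineq}
\end{equation}
in the Besov scale $B^s_{p,q}$ for $s>\max(0,\frac np-n)$, and in the
Lizorkin--Triebel scale $F^s_{p,q}$ if also $q>n/(n+s)$. These restrictions
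disappear under H\"ormander's twisted diagonal condition. For the self-adjoint
subclass, all $s\in\R$ are covered in \cite{J13} when $p,q>1$, and with an
arbitrarily small loss of smoothness when $p\le1$.

\bigskip

The purpose here is to prove all of this by one short argument, and without
the loss; see Theorem~\ref{main-thm}.

The proof uses only the size of the kernels $K_{jk}$ of the dyadic blocks
$\Phi_j(D)a(x,D)\Phi_k(D)$. Integration by parts shows that they are small for
$j\gg k$. If the adjoint is of type $1,1$ too, the same holds for $k\gg j$ by
symmetry. The corresponding kernels of $A_m$ are averages of translates of
$K_{jk}$, so they obey the same bounds, uniformly in $m$. This gives
functions $G_j$ with
\begin{equation}
  \sup_m|\Phi_j(D)A_mu(x)|\le c\,G_j(x).
\end{equation}
The classical maximal inequalities control the $G_j$, and then dominated
convergence gives the limit, its independence of the cut-off, and
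\eqref{main-ineq}.

The ingredients are familiar. Bounds on $K_{jk}$ are a continuous version of
the almost diagonal estimates of Frazier and Jawerth \cite{FJ90}. For type
$1,1$-operators, closely related estimates underlie the molecular approach of
Torres \cite{Tor90} and the wavelet description of Bourdaud's algebra in
\cite{MC97}. Dyadic blocks are combined with maximal functions in, for
example, \cite[Sect.~6.2]{LYYSU}, and by Nielsen \cite{Nie26} for toroidal
symbols of type $1,0$. The contribution of this note is to use such bounds to
majorise the limit that defines the operator. Other proofs are compared with
this one in Remark~\ref{comp-rem}.

Section~\ref{prel-sect} contains the definitions, and Section~\ref{pe-sect}
the maximal inequalities. The kernels are estimated in Section~\ref{LP-sect},
and the theorem is stated and proved in Section~\ref{Lp-sect}.

\section{Preliminaries on type $1,1$-operators}  \label{prel-sect}

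The Fourier transform is $\cF u(\eta)=\hat u(\eta)=\int e^{-\im x\cdot\eta}
u(x)\,dx$, and $\dual{u}{\varphi}$ is the bilinear pairing of $\cS'(\Rn)$ and
$\cS(\Rn)$. We write $t_+=\max(0,t)$ and $j\wedge k=\min(j,k)$. Constants $c$
may depend on the symbol, the cut-off functions and the fixed exponents. They
never depend on the indices $j,k,m,\nu$, on points of $\Rn$, or on the
distribution being estimated.

\subsection{The definition by vanishing frequency modulation}
For $d\in\R$, the class $S^d_{1,1}$ consists of the
$a\in C^\infty(\Rn\times\Rn)$ such that, for all $\alpha$ and $\beta$,
\begin{equation}
  |D^\alpha_\eta D^\beta_xa(x,\eta)|\le
  C_{\alpha,\beta}(1+|\eta|)^{d-|\alpha|+|\beta|}.
  \label{symb-ineq}
\end{equation}
Such a symbol acts on $u\in\cS$ by
\begin{equation}
  a(x,D)u=\OP(a)u=(2\pi)^{-n}\int e^{\im x\cdot\eta}a(x,\eta)\hat u(\eta)\,d\eta.
\end{equation}

A \emph{modulation function} is a $\psi\in C_0^\infty(\Rn)$ that equals $1$
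near the origin. Given $\psi$ and $m\in\N$, put
\begin{equation}
  a^{m}(x,\eta)=\psi(2^{-m}D_x)a(x,\eta)\,\psi(2^{-m}\eta),
  \qquad A_m=\OP(a^{m}).
\end{equation}
Since $a^m\in S^{-\infty}$, the transpose $A_m^t$ maps $\cS$ continuously into
$\cS$, and $A_m$ acts on $\cS'$ by
$\dual{A_mu}{\varphi}=\dual{u}{A_m^t\varphi}$.

\begin{defn}[\cite{J08}]  \label{vfm-defn}
A distribution $u\in\cS'$ is in the domain of $a(x,D)$ if, for every
modulation function $\psi$, the sequence $A_mu$ converges in $\cD'(\Rn)$ to a
limit that does not depend on $\psi$. This limit is $a(x,D)u$.
\end{defn}

\subsection{Two conditions on the symbol}
Let $\hat a(\xi,\eta)=\cF_{x\to\xi}a(x,\eta)$. The \emph{twisted diagonal
condition} of \cite{H88} requires that, for some $B\ge1$,
\begin{equation}
  \hat a=0\quad\text{in the open set}\quad
  \{\,(\xi,\eta)\mid B(1+|\xi+\eta|)<|\eta|\,\}.
  \label{tdc-cnd}
\end{equation}

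The adjoint symbol $a^*=e^{\im D_x\cdot D_\eta}\bar a$ is the temperate
distribution determined by
\begin{equation}
  \dual{\OP(a)u}{\bar v}=\overline{\dual{\OP(a^*)v}{\bar u}}
  \qquad\text{for } u,v\in\cS;
  \label{adj-id}
\end{equation}
cf.\ \cite[Sect.~18.1]{H85}. The \emph{self-adjoint subclass}
$\tilde S^d_{1,1}$ consists of those $a\in S^d_{1,1}$ for which also
$a^*\in S^d_{1,1}$. Only this definition of the class will be used.

\section{Pointwise estimates}  \label{pe-sect}

For $0<t<\infty$ let
$M_tv(x)=\sup_{\rho>0}\bigl(\rho^{-n}\int_{|x-y|\le\rho}|v(y)|^t\,dy\bigr)^{1/t}$.
Two classical results on $M_t$ are taken from the literature. The first is
Peetre's inequality (\cite{Pee75}; see also \cite[1.3.1]{T83},
\cite[Thm.~2.10]{Yam86}): if $v\in\cS'$ and
$\supp\hat v\subset\{|\eta|\le R\}$, then
\begin{equation}
  |v(y)|\le c_{n,t}(1+R|x-y|)^{n/t}M_tv(x)\qquad\text{for all } x,y\in\Rn.
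  \label{Peetre-ineq}
\end{equation}
The second is the maximal theorem of Hardy--Littlewood and Fefferman--Stein
\cite{FS71}:
\begin{equation}
  \Nrm{(M_tv_k)_{k\ge0}}{X}\le c\Nrm{(v_k)_{k\ge0}}{X}.
  \label{FS-ineq}
\end{equation}
It holds for $X=\ell_q(L_p)$ if $t<p\le\infty$, $0<q\le\infty$, and for
$X=L_p(\ell_q)$ if $t<p<\infty$, $t<q\le\infty$.

Kernels will be compared with the following weights, where $L>n$ is an
integer:
\begin{equation}
  w_\nu(x)=2^{\nu n}(1+2^\nu|x|)^{-L},\qquad \nu\in\N_0.
\end{equation}
They all have the same finite integral, and the triangle inequality gives
\begin{equation}
  w_\nu(x+h)\le(1+2^\nu|h|)^Lw_\nu(x).
  \label{w-ineq}
\end{equation}
The next lemma is a form of Marschall's inequality \cite{Mar91}. The proof is
the usual one; cf.\ \cite[Sect.~3]{Park20}.

\begin{lem}  \label{max-lem}
Let $0<t<1$, $L>n/t$ and $\lambda=\frac nt-n$. If $v\in\cS'$ has
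$\supp\hat v\subset\{|\eta|\le2^{k+2}\}$, then
\begin{equation}
  w_\nu*|v|(x)\le c\,2^{(k-\nu)\lambda}M_tv(x)\qquad\text{for }0\le\nu\le k.
\end{equation}
\end{lem}

\begin{proof}
Write $|v|=|v|^{1-t}|v|^t$ and apply \eqref{Peetre-ineq} to the first factor.
Since $(1-t)n/t=\lambda$ and $1+2^{k+2}|x-y|\le2^{k+2-\nu}(1+2^\nu|x-y|)$,
\begin{equation*}
  w_\nu*|v|(x)\le c\,2^{(k-\nu)\lambda}M_tv(x)^{1-t}
  \int\frac{2^{\nu n}|v(y)|^t}{(1+2^\nu|x-y|)^{L-\lambda}}\,dy.
\end{equation*}
The set where $2^l\le1+2^\nu|x-y|<2^{l+1}$ contributes at most
$c\,2^{l(n+\lambda-L)}M_tv(x)^t$ to the integral. This is summable over
$l\ge0$, as $L>n+\lambda$.
\end{proof}

\section{Littlewood--Paley analysis}  \label{LP-sect}

Fix a real, even $\Psi\in C_0^\infty(\Rn)$ with $\Psi=1$ for $|\eta|\le1$ and
$\Psi=0$ for $|\eta|\ge2$. Let $\Phi=\Psi-\Psi(2\,\cdot)$, $\Phi_0=\Psi$ and
$\Phi_j=\Phi(2^{-j}\cdot)$ for $j\ge1$. Then $\sum\Phi_j=1$, and for $j\ge1$
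one has $2^{j-1}\le|\eta|\le2^{j+1}$ on $\supp\Phi_j$.

The functions $\phi_j=\cF^{-1}\Phi_j$ are real and even, so with
$\phi_{j,x}=\phi_j(\cdot-x)$ one has $\Phi_j(D)v(x)=\dual{v}{\phi_{j,x}}$. Set
$\tilde v_j=(\Phi_{j-1}+\Phi_j+\Phi_{j+1})(D)v$, where $\Phi_{-1}=0$. The
multiplier here equals $1$ on $\supp\Phi_j$, whence
\begin{equation}
  \dual{v}{\varphi}=\sum_{j=0}^\infty\int\tilde v_j\cdot\Phi_j(D)\varphi\,dx
  =\sum_{j=0}^\infty\int\Phi_j(D)v\cdot\tilde\varphi_j\,dx,
  \qquad v\in\cS',\ \varphi\in\cS.
  \label{pair-id}
\end{equation}
Moreover, given $N\in\N_0$, define $\theta\in\cS$ by
$\hat\theta=(-|\eta|^2)^{-N}\Phi$. Then
\begin{equation}
  \phi_j=4^{-jN}\Delta^N\bigl(2^{jn}\theta(2^j\cdot)\bigr)\qquad\text{for } j\ge1.
  \label{theta-id}
\end{equation}

The kernel of $\Phi_j(D)a(x,D)\Phi_k(D)$ is the bounded continuous function
\begin{equation}
\begin{split}
  K_{jk}(x,y)&=\dual{\OP(a)\phi_{k,y}}{\phi_{j,x}}\\
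  &=(2\pi)^{-n}\iint e^{\im(z-y)\cdot\eta}a(z,\eta)\Phi_k(\eta)\phi_j(z-x)
  \,d\eta\,dz.
\end{split}
  \label{K-id}
\end{equation}
Note that the operator is applied only to Schwartz functions here.

\begin{lem}  \label{K-lem}
Let $a\in S^d_{1,1}$, and let $L>n$ and $N\ge0$ be integers. Then
\begin{equation}
  |K_{jk}(x,y)|\le c\,2^{kd-N(j-k)_+-\kappa(k-j)_+}\,w_{j\wedge k}(x-y)
  \label{K-ineq}
\end{equation}
holds with $\kappa=0$. It holds for every $\kappa\ge0$ if
$a\in\tilde S^d_{1,1}$ or if $a$ satisfies \eqref{tdc-cnd}.
\end{lem}

\begin{proof}
Consider
\begin{equation*}
  g(z)=\OP(a)\phi_{k,y}(z)
  =(2\pi)^{-n}\int e^{\im(z-y)\cdot\eta}a(z,\eta)\Phi_k(\eta)\,d\eta.
\end{equation*}
Differentiation in $z_l$ replaces $a$ by
$\im\eta_la+\partial_{z_l}a\in S^{d+1}_{1,1}$, so $\Delta^Ng$ has the same form
with a symbol in $S^{d+2N}_{1,1}$. On $\supp\Phi_k$, which has measure at most
$c2^{kn}$, the quantity $1+|\eta|$ is comparable to $2^k$. Integration by
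parts with $(1-4^k\Delta_\eta)^L$ therefore gives
\begin{equation*}
  |\Delta^Ng(z)|\le c\,2^{k(d+2N+n)}(1+2^k|z-y|)^{-2L}.
\end{equation*}
Now $K_{jk}(x,y)=\int g(z)\phi_j(z-x)\,dz$. For $j\le k$, use the last estimate
with $N=0$. For $j>k$, first move $\Delta^N$ onto $g$ by \eqref{theta-id}. In
both cases
\begin{equation*}
  |K_{jk}(x,y)|\le c\,2^{kd}4^{-N(j-k)_+}
  \int\frac{w_j(z-x)\,w_k(z-y)}{(1+2^j|z-x|)^L(1+2^k|z-y|)^L}\,dz.
\end{equation*}
The denominator is at least $(1+2^{j\wedge k}|x-y|)^L$. In the numerator, bound
the weight with the smaller index by $2^{(j\wedge k)n}$ and integrate the
other. This proves \eqref{K-ineq} for $\kappa=0$.

For the last assertion only $k>j$ matters. If $a\in\tilde S^d_{1,1}$, let
$K^*_{kj}$ be the kernels of $a^*$. By \eqref{adj-id} and the case just
proved, applied to $a^*$ with an integer $N'\ge\kappa+|d|$,
\begin{equation*}
  |K_{jk}(x,y)|=|K^*_{kj}(y,x)|\le c\,2^{jd-N'(k-j)}w_j(x-y)
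  \le c\,2^{kd-\kappa(k-j)}w_j(x-y).
\end{equation*}
If \eqref{tdc-cnd} holds, use the definition of $\hat a$ to rewrite
\eqref{K-id} as
\begin{equation*}
  K_{jk}(x,y)=(2\pi)^{-2n}\dual{\hat a(\xi,\eta)}
  {e^{\im x\cdot(\xi+\eta)-\im y\cdot\eta}\,\Phi_j(\xi+\eta)\Phi_k(\eta)}.
\end{equation*}
When $2^{k-j}>6B$, one has $B(1+|\xi+\eta|)\le3B2^j<2^{k-1}\le|\eta|$ on the
support of the test function, so $K_{jk}=0$. For the remaining $k>j$, the
factor $2^{-\kappa(k-j)}\ge(6B)^{-\kappa}$ only affects the constant.
\end{proof}

The estimate survives frequency modulation, because this amounts to averaging
the kernels. For the full distribution kernel, such a convolution formula was
noted in \cite[Prop.~5.11]{J08}.

\begin{lem}  \label{mod-lem}
Let $\psi$ be a modulation function, and let $K^m_{jk}$ be given by
\eqref{K-id} with $a^m$ in place of $a$. Then $K^m_{jk}\to K_{jk}$ pointwise as
$m\to\infty$. If the $K_{jk}$ satisfy \eqref{K-ineq}, so do the $K^m_{jk}$, with
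a constant independent of $m$.
\end{lem}

\begin{proof}
With $\check\psi=\cF^{-1}\psi$,
\begin{equation*}
  a^m(z,\eta)=\iint a(z-2^{-m}h,\eta)\,e^{-\im2^{-m}h'\cdot\eta}\,
  \check\psi(h)\check\psi(h')\,dh\,dh'.
\end{equation*}
Insert this in \eqref{K-id} and translate $z$ by $2^{-m}h$. Fubini's theorem
gives
\begin{equation}
  K^m_{jk}(x,y)=\iint K_{jk}\bigl(x-2^{-m}h,\;y-2^{-m}h+2^{-m}h'\bigr)\,
  \check\psi(h)\check\psi(h')\,dh\,dh'.
  \label{Km-id}
\end{equation}
The convergence follows, as $K_{jk}$ is bounded and continuous and
$\int\check\psi=1$.

Take $R\ge1$ with $\supp\psi\subset\{|\eta|\le R\}$. If $2^{k-m}>2R$, then
$a^m\Phi_k=0$, so $K^m_{jk}=0$. Otherwise \eqref{w-ineq} gives
\begin{equation*}
  w_{j\wedge k}(x-y-2^{-m}h')\le(1+2R|h'|)^Lw_{j\wedge k}(x-y).
\end{equation*}
Since $\check\psi\in\cS$, the bound follows by inserting \eqref{K-ineq} in
\eqref{Km-id}.
\end{proof}

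\section{$L_p$-estimates}  \label{Lp-sect}

\subsection{Function spaces}
Let $s\in\R$ and $0<p,q\le\infty$. The spaces $B^s_{p,q}$ and $F^s_{p,q}$ consist
of the $u\in\cS'(\Rn)$ for which
\begin{equation}
  \nrm{u}{s}=\Nrm{(2^{js}\Phi_j(D)u)_{j\ge0}}{X}<\infty,
\end{equation}
with $X=\ell_q(L_p)$ and $X=L_p(\ell_q)$, respectively. For $F^s_{p,q}$ it is
always assumed that $p<\infty$. Other dyadic partitions give equivalent
quasi-norms; cf.\ \cite{T83}.

In both cases $\nrm{\cdot}{X}^\tau$ is subadditive for $\tau=\min(1,p,q)$, and
shifts of the index do not increase it. So for $\delta>0$ and measurable
$g_k\ge0$,
\begin{equation}
  \Bigl\|\Bigl(\sum_{k\ge0}2^{-\delta|j-k|}g_k\Bigr)_{j\ge0}\Bigr\|_X^\tau
  \le\sum_{l\in\Z}2^{-\delta\tau|l|}\,\Nrm{(g_k)_{k\ge0}}{X}^\tau.
  \label{conv-ineq}
\end{equation}

\subsection{The continuity theorem}

\begin{thm}  \label{main-thm}
Let $a\in S^d_{1,1}(\Rn\times\Rn)$, $d\in\R$ and $0<p,q\le\infty$. The operator
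in Definition~\ref{vfm-defn} is defined on the whole of the spaces on the left
and is bounded,
\begin{align}
  a(x,D)&\colon F^{s+d}_{p,q}(\Rn)\to F^s_{p,r}(\Rn)\qquad(p<\infty),
  \label{F-eq}\\
  a(x,D)&\colon B^{s+d}_{p,q}(\Rn)\to B^s_{p,q}(\Rn),
  \label{B-eq}
\end{align}
in each of the following cases:
\begin{itemize}
\item[(i)] $s>\max(0,\frac np-n)$, with $r\ge q$ and $r>n/(n+s)$ in
  \eqref{F-eq};
\item[(ii)] $s\in\R$ is arbitrary and $r=q$, while $a$ belongs to
  $\tilde S^d_{1,1}$ or satisfies the twisted diagonal condition
  \eqref{tdc-cnd}.
\end{itemize}
\end{thm}

\begin{proof}
Since $F^{s+d}_{p,q}\hookrightarrow F^{s+d}_{p,r}$ for $r\ge q$, one may assume
$q=r$ in \eqref{F-eq}. Choose $0<t<\min(1,p)$, with $t<q$ as well in the
$F$-case, and $\kappa\ge0$ such that
\begin{equation*}
  s+\kappa>\lambda:=\tfrac nt-n.
\end{equation*}
In case (i) this is done with $\kappa=0$, for the hypotheses allow
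$t>n/(n+s)$. In case (ii), take $\kappa$ large. Fix integers $L>n/t$ and
$N>|s|$. Then \eqref{K-ineq} holds by Lemma~\ref{K-lem}. Let $u\in\cS'$ with
$\nrm{u}{s+d}<\infty$.

\emph{Step 1: the majorant.} Define
\begin{equation}
  G_j=\sum_{k=0}^\infty2^{kd-N(j-k)_+-\kappa(k-j)_+}\;w_{j\wedge k}*|\tilde u_k|.
  \label{G-id}
\end{equation}
Lemma~\ref{max-lem} gives
$w_{j\wedge k}*|\tilde u_k|\le c\,2^{\lambda(k-j)_+}M_t\tilde u_k$. So with
$\delta=\min(N-s,\,s+\kappa-\lambda)>0$,
\begin{equation*}
  2^{js}G_j\le c\sum_{k=0}^\infty2^{-\delta|j-k|}M_t(2^{k(s+d)}\tilde u_k).
\end{equation*}
By \eqref{conv-ineq} and \eqref{FS-ineq} it follows that
\begin{equation}
  \Nrm{(2^{js}G_j)_j}{X}\le c\Nrm{(2^{k(s+d)}\tilde u_k)_k}{X}\le c\nrm{u}{s+d}.
  \label{GX-ineq}
\end{equation}
Moreover, \eqref{w-ineq} shows that $G_j(x)\le2^LG_j(x')$ whenever
$|x-x'|\le2^{-j}$. Taking the $L_p$-quasi-norm over this ball of points $x'$,
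one obtains for every $x\in\Rn$
\begin{equation}
  G_j(x)\le c\,2^{jn/p}\nrm{G_j}{p}\le c\,2^{j(n/p-s)}\nrm{u}{s+d}.
  \label{Gsup-ineq}
\end{equation}

\emph{Step 2: convergence of each dyadic block.} Let $\psi$ be any modulation
function. One has $\Phi_j(D)A_mu(x)=\dual{u}{A_m^t\phi_{j,x}}$ and
$\Phi_k(D)A_m^t\phi_{j,x}(y)=K^m_{jk}(x,y)$, so the first formula in
\eqref{pair-id} gives
\begin{equation*}
  \Phi_j(D)A_mu(x)=\sum_{k=0}^\infty\int K^m_{jk}(x,y)\tilde u_k(y)\,dy.
\end{equation*}
By Lemma~\ref{mod-lem}, the integrands converge pointwise and are dominated,
uniformly in $m$, by a constant times those in \eqref{G-id}. Thus
$|\Phi_j(D)A_mu|\le cG_j$. Since $G_j(x)<\infty$, dominated convergence in
$(k,y)$ shows that for every $x$
\begin{equation}
  \lim_{m\to\infty}\Phi_j(D)A_mu(x)=f_j(x):=
  \sum_{k=0}^\infty\int K_{jk}(x,y)\tilde u_k(y)\,dy.
  \label{fj-id}
\end{equation}
The functions $f_j$ do not depend on $\psi$, and $|f_j|\le cG_j$.

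\emph{Step 3: convergence in $\cS'$.} Let $\varphi\in\cS$, and take
$\mu\in\N$ with $2\mu>n/p-s$. From \eqref{theta-id}, with $\mu$ in place of $N$,
one has
$\nrm{\tilde\varphi_j}{1}\le c\,4^{-j\mu}(\nrm{\varphi}{1}+\nrm{\Delta^\mu\varphi}{1})$.
Hence \eqref{Gsup-ineq} gives
\begin{equation*}
  \sum_{j=0}^\infty\int G_j|\tilde\varphi_j|\,dx
  \le c\nrm{u}{s+d}\bigl(\nrm{\varphi}{1}+\nrm{\Delta^\mu\varphi}{1}\bigr).
\end{equation*}
Therefore $\dual{f}{\varphi}=\sum_j\int f_j\tilde\varphi_j\,dx$ defines an
$f\in\cS'$, which is independent of $\psi$. The second formula in
\eqref{pair-id} and dominated convergence in $(j,x)$ now yield
\begin{equation*}
  \dual{A_mu}{\varphi}=\sum_{j=0}^\infty\int\Phi_j(D)A_mu\cdot\tilde\varphi_j\,dx
  \longrightarrow\dual{f}{\varphi}.
\end{equation*}
So $u$ is in the domain of $a(x,D)$, and $a(x,D)u=f$. Taking
$\varphi=\phi_{j,x}$ and comparing with \eqref{fj-id}, one finds
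$\Phi_j(D)f=f_j$. Thus $|\Phi_j(D)f|\le cG_j$, and \eqref{GX-ineq} gives
$\nrm{f}{s}\le c\nrm{u}{s+d}$.
\end{proof}

Case (i) and the twisted diagonal part of (ii) make up \cite[Thm.~5.4]{J13}.
For $a\in\tilde S^d_{1,1}$, case (ii) contains \cite[Thm.~5.5]{J13}, where
$p,q>1$. It also contains \cite[Thm.~5.9]{J13}, where $p\le1$ and the target is
the larger space $F^{s'}_{p,q}$ or $B^{s'}_{p,q}$ with $s'<s$.

The identifications $H^s_p=F^s_{p,2}$ for $1<p<\infty$,
$C^s_*=B^s_{\infty,\infty}$ and $h_p=F^0_{p,2}$ for $0<p\le1$ (see \cite{T83})
give the following for Sobolev, H\"older--Zygmund and local Hardy spaces.

\begin{cor}
For $a\in S^d_{1,1}$, $s>0$ and $1<p<\infty$, there are bounded maps
\begin{equation}
  a(x,D)\colon H^{s+d}_p\to H^s_p,\qquad a(x,D)\colon C_*^{s+d}\to C_*^s.
\end{equation}
If $a\in\tilde S^d_{1,1}$, every $s\in\R$ is allowed. If $a\in\tilde S^0_{1,1}$,
then $a(x,D)$ is also bounded on $h_p$ for $0<p\le1$.
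\end{cor}

\begin{rem}  \label{comp-rem}
The proof in \cite{J13} splits the operator into three paradifferential
series. These are estimated by a factorisation inequality, localised by the
Spectral Support Rule, and summed by dyadic ball and corona criteria;
independence of $\psi$ is then deduced by density. For the self-adjoint
subclass it also needs duality and continuity on $\cS'$ when $p,q>1$. When
$p\le1$ it needs H\"ormander's characterisation of $\tilde S^d_{1,1}$ and a
criterion for asymmetric coronas, which causes the loss. Park's extension to
$F^s_{\infty,q}$ \cite{Park20} is paradifferential too. Torres \cite{Tor90}
relies instead on the atomic and molecular theory of \cite{FJ90}, and obtains
an extension of the operator from $\cS$ rather than the limit in
Definition~\ref{vfm-defn}.

None of these results is used above, where the only imported estimates are
\eqref{Peetre-ineq} and \eqref{FS-ineq}. In particular, no separate argument is
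required for $B^s_{\infty,q}$, in which $\cS$ is not dense.
\end{rem}

\begin{rem}
For extensions by continuity, loss-free $h_p$-estimates in the self-adjoint
subclass are due to Hounie and dos Santos Kapp \cite{HK09}, and Torres
\cite{Tor90} treated negative $s$ under conditions on the adjoint operator.
For general symbols, the range of $s$ in (i) is optimal in \eqref{B-eq}, and in
\eqref{F-eq} with $r=q$, by the counterexamples of Park \cite{Park20}.
\end{rem}

\end{document}
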